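\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}[thm]{Claim}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\lk}{lk}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\LP}{\mathrm{LP}}

\title{Spanning trees within one of their matroidal degree bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{Matroidal Degree Bounded Spanning Tree} problem, every vertex of a graph carries a matroid on its incident edges, and we look for a spanning tree that is independent at every vertex. Uniform matroids give degree bounded spanning trees, and partition matroids give properly colored spanning trees. Since the problem is NP-hard, one allows a few surplus edges at each vertex. One surplus edge is known to suffice for uniform matroids. For general matroids, and even for edge-colorings, the best known bound was eight, due to Zenklusen (2012).

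We prove that one suffices for all matroids. If the natural linear relaxation is feasible, then for every choice of root there is a spanning tree in which the edges joining each vertex to its children are independent. The bound is tight. It implies that the least achievable violation can be computed to within one in polynomial time, which is optimal unless P$=$NP. The proof rests on a Hall-type theorem for arborescences; it is topological and does not find the tree efficiently.

We also give a polynomial-time algorithm that, for arbitrary edge costs, finds a spanning tree with violation at most two whose cost is at most the optimum of the relaxation.
\end{abstract}

\section{Introduction}

All graphs in this paper are loopless, and parallel edges are allowed. A subgraph of an edge-colored graph is \emph{properly colored} if no color appears twice at a vertex. The \emph{Properly Colored Spanning Tree} problem (\textsc{PST}) is NP-complete~\cite{borozan}, so an approximate solution has to give up something. Bai, B\'erczi, Cs\'aji and Schwarcz~\cite{bbcs} gave up connectivity and looked for large properly colored forests. Here we keep the spanning tree and ask how close to proper its coloring can be.

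The question belongs to a more general one. An instance of the \emph{Matroidal Degree Bounded Spanning Tree} problem (\textsc{MDBST}) consists of a connected graph $G=(V,E)$ and, for each $v\in V$, a matroid $M_v$ with rank function $r_v$ on the set $\delta(v)$ of edges at $v$. The \emph{violation} of $T\subseteq E$ at $v$ is
\[
|T\cap\delta(v)|-r_v(T\cap\delta(v)),
\]
the number of edges that must be dropped from $T\cap\delta(v)$ to make it independent. The violation of $T$ is the maximum of these numbers. In the weighted version, costs $w\colon E\to\mathbb{Q}$ are also given. The natural relaxation is
\begin{equation}\label{eq:lp}\tag{LP}
\min\ \bigl\{w^\top x \ \big|\ x\in B(G),\ \ x(X)\le r_v(X)\ \text{ for all } v\in V,\ X\subseteq\delta(v)\bigr\},
\end{equation}
where $B(G)$ is the spanning tree polytope. Our aim is to determine the violation needed to round~\eqref{eq:lp}.

\subsection{Related work and connections}

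\paragraph{Properly colored trees and forests.}
Borozan et al.~\cite{borozan} began the study of \textsc{PST}. Bai et al.~\cite{bbcs} gave a $5/9$-approximation for the largest properly colored forest, and asked about the weighted problem and about the reach of LP-based methods. Bai, B\'erczi and Siemelink~\cite{bbs} improved the ratio to $2/3-\varepsilon$. Thiery, Traub and Widmer~\cite{ttw} studied maximum-weight forests under degree bounds, using trees of small additive violation as a tool.

\paragraph{Degree bounded spanning trees.}
When every $M_v$ is uniform, the problem is well understood. Win~\cite{win} gave a sufficient condition for a spanning tree of bounded degree in terms of the number of components left by deleting vertices. F\"urer and Raghavachari~\cite{fr} achieved violation one without costs. At optimal cost, Goemans~\cite{goemans} achieved violation two, and Singh and Lau~\cite{sl} achieved violation one. The last two results hold whenever \eqref{eq:lp} is feasible.

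\paragraph{Matroidal degree bounds.}
The methods of~\cite{sl} and of Kir\'aly, Lau and Singh~\cite{kls} extend to partition matroids, but they may exceed the bound of \emph{every} class at a vertex. For \textsc{PST}, every color may then appear twice, so the violation can be half of the degree. Similarly, Linhares, Olver, Swamy and Zenklusen~\cite{losz} find a tree whose edges at each vertex split into two independent sets. A violation independent of the degree was obtained by Zenklusen~\cite{zenklusen}, who introduced \textsc{MDBST} and rounded \eqref{eq:lp} with violation eight at no extra cost. We know of no later improvement of this bound, even as an existence statement for unweighted \textsc{PST}.

\subsection{Our results}

Our main result, Theorem~\ref{thm:main}, says that arbitrary matroids need no more violation than degree bounds do. If \eqref{eq:lp} is feasible, then there is a spanning tree of violation at most one. Moreover, the root can be prescribed, and the surplus edge at a vertex can be taken to be the edge to its parent. Consequently, the minimum violation of a spanning tree can be computed to within one in polynomial time (Corollary~\ref{cor:estimate}). Neither bound can be improved, the second one unless P$=$NP.

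Theorem~\ref{thm:main} ignores costs and does not come with an efficient way of finding the tree. Our second result, Theorem~\ref{thm:alg}, provides both for one more unit: a tree of violation at most two and cost at most the optimum of \eqref{eq:lp} can be found in polynomial time. Table~\ref{tab} summarizes the bounds.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\toprule
 & Previous bound & This paper & Lower bound\\
\midrule
Existence of a tree, no costs & $8$ \cite{zenklusen} & $1$ (Thm.~\ref{thm:main}) & $1$ (Thm.~\ref{thm:hard})\\
Polynomial time, optimal cost & $8$ \cite{zenklusen} & $2$ (Thm.~\ref{thm:alg}) & $1$ (Thm.~\ref{thm:hard})\\
\bottomrule
\end{tabular}
\caption{Violation for \textsc{MDBST} when \eqref{eq:lp} is feasible.}\label{tab}
\end{table}

\paragraph{Paper organization.}
Section~\ref{sec:prelim} collects the tools we use, and Section~\ref{sec:hard} records the lower bounds. Section~\ref{sec:arb} proves the Hall-type theorem for arborescences, from which Section~\ref{sec:one} derives the main result. The algorithm is in Section~\ref{sec:two}, and the consequences for edge-colored graphs are in Section~\ref{sec:color}.

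\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic notation.}
We abbreviate $X\cup\{a\}$ and $X\setminus\{a\}$ to $X+a$ and $X-a$. For a vector $p$, we write $p(X)=\sum_{e\in X}p_e$. For an edge set $F$ and a vertex set $W$, the set of edges of $F$ with both ends in $W$ is $F[W]$. We write $\comp(G)$ for the number of components of a graph $G$, and $\comp(D)$ for the number of \emph{strong} components of a digraph $D$. An \emph{$s$-arborescence} of $D$ is a spanning tree all of whose arcs point away from the vertex $s$.

\paragraph{Matroids.}
The facts in this paragraph can be found in~\cite{schrijver}. Matroids are given by independence oracles. Let $M$ be a matroid on $E$ with rank function $r$. The convex hulls of its independent sets and of its bases are
\[
P(M)=\{p\ge 0\mid p(X)\le r(X)\text{ for all }X\subseteq E\},\qquad B(M)=\{p\in P(M)\mid p(E)=r(E)\}.
\]
Both can be separated in polynomial time. The polytope $B(G)$ is $B(M)$ for the graphic matroid of $G$. The bases of the \emph{dual} $M^*$ are the complements of the bases of $M$, and its rank function $r^*$ satisfies
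\begin{equation}\label{eq:dual}
r^*(E)-r^*(E\setminus S)=|S|-r(S)\qquad\text{for all }S\subseteq E.
\end{equation}
For an integer $j\geq 0$, the sets $X$ with $|X|-r(X)\le j$ are the independent sets of a matroid $M^{+j}$, whose rank function is $\min\{|X|,r(X)+j\}$.

\begin{thm}[Edmonds~\cite{edmonds}]\label{thm:edmonds}
Let $M_1,M_2$ be matroids on the same ground set, let $p\in B(M_1)\cap P(M_2)$, and let $w$ be a cost vector. Then one can find in polynomial time a basis of $M_1$ that is independent in $M_2$ and has cost at most $w^\top p$.
\end{thm}

\paragraph{Simplicial complexes.}
A \emph{complex} on a finite set $E$ is a nonempty family $\cC\subseteq 2^E$ closed under taking subsets. We put $\cC[S]=\{X\in\cC\mid X\subseteq S\}$. Let $\eta(\cC)$ be two plus the largest $k$ for which the geometric realization of $\cC$ is $k$-connected. In particular, $\eta(\{\emptyset\})=0$, and $\eta(\cC)=\infty$ if $\cC$ is contractible. For $\{a\}\in\cC$, the \emph{link} of $a$ is $\lk(a)=\{X\subseteq E-a\mid X+a\in\cC\}$. The complex $\cC$ is the union of $\cC[E-a]$ and a cone, which meet in $\lk(a)$. Hence the gluing lemma~\cite[Lemma 10.3]{bjorner} gives the standard inequality
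\begin{equation}\label{eq:link}
\eta(\cC)\ge\min\{\eta(\cC[E-a]),\ \eta(\lk(a))+1\}.
\end{equation}
The only other topological result we need is the following; see also~\cite[Section 5]{wdowinski}.

\begin{thm}[Aharoni and Berger~\cite{ab}]\label{thm:ab}
Let $M$ be a matroid with rank function $r$ and let $\cC$ be a complex, both on $E$. If $\eta(\cC[S])\ge r(E)-r(E\setminus S)$ for every $S\subseteq E$, then some basis of $M$ belongs to $\cC$.
\end{thm}

The theorem does not require every singleton to be in $\cC$. Indeed, if $L$ is the set of elements $a$ with $\{a\}\notin\cC$, then the hypothesis for $S=L$ shows that $E\setminus L$ contains a basis, and the hypothesis remains valid after deleting $L$.

\section{Hardness results}\label{sec:hard}

An edge-colored graph defines an instance of \textsc{MDBST} in which $X\subseteq\delta(v)$ is independent if its edges have distinct colors. We first record that violation one is unavoidable already with two colors. The argument is standard: it combines the edge doubling of~\cite{bbcs} with a familiar example for the subtour relaxation.

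\begin{thm}\label{thm:hard}
For $2$-edge-colored multigraphs, it is NP-complete to decide whether there is a spanning tree of violation zero. Furthermore, there is such a multigraph for which \eqref{eq:lp} is feasible but every spanning tree has positive violation.
\end{thm}

\begin{proof}
Given a connected graph $G_0$, let $G$ arise by replacing each edge with a red and a blue copy. Then $G$ has a properly colored spanning tree if and only if $G_0$ has a Hamiltonian path. This proves the first statement.

For the second, let $G_0$ consist of the triangles $a_1a_2a_3$ and $b_1b_2b_3$, the paths $a_1m_1b_1$ and $a_2m_2b_2$, and the pendant edges $a_3a_0$ and $b_3b_0$. A Hamiltonian path would run from $a_0$ to $b_0$ and contain both of the paths $a_im_ib_i$. It would therefore change sides exactly twice, which is impossible.

The six edges outside the triangles form a spanning tree together with $\{a_1a_2,a_1a_3,b_2b_3\}$, and also with $\{a_2a_3,b_1b_2,b_1b_3\}$. In the average of these two trees every vertex has degree at most two. Dividing the value of each edge equally between its two copies gives a feasible solution of \eqref{eq:lp} for $G$.
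\end{proof}

\section{Rounding the relaxation}

\subsection{Independent arborescences}\label{sec:arb}

Deciding whether a digraph has an arborescence that is independent in a given matroid is NP-hard, as it includes the Hamiltonian path problem. We prove a sufficient condition in the spirit of the theorems of Hall and Win.

Let $D=(V,A)$ be a strongly connected digraph and let $s\in V$. Consider the complex of arc sets that can be spared:
\[
\cC=\{X\subseteq A\mid \text{every vertex is reachable from $s$ in $D-X$}\}.
\]
This is the dual complex of the branching greedoid, which Bj\"orner, Korte and Lov\'asz~\cite{bkl} showed to be shellable. We need a bound for all of its induced subcomplexes. We obtain it by a deletion and link recursion of the kind used by Meshulam~\cite{meshulam}, guided by a search from $s$.

\begin{lem}\label{lem:eta}
For every $S\subseteq A$, we have $\eta(\cC[S])\ge |S|-\comp(D-S)+1$.
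\end{lem}

\begin{proof}
For $P\subseteq S$, let $R(P)$ be the set of vertices reachable from $s$ along arcs of $(A\setminus S)\cup P$. This set is a union of strong components of $D-S$. Let $q(P)$ be the number of strong components of $D-S$ outside $R(P)$. For disjoint $P,Q\subseteq S$ with $Q\in\cC$, define the complex
\[
\cC(P,Q)=\{X\subseteq S\setminus(P\cup Q)\mid X\cup Q\in\cC\}.
\]
We prove by induction on $m=|S\setminus(P\cup Q)|$ that
\begin{equation}\label{eq:ind}
\eta(\cC(P,Q))\ge m-q(P).
\end{equation}
The lemma follows by taking $P=Q=\emptyset$, since $q(\emptyset)\le\comp(D-S)-1$.

Suppose first that $q(P)=0$. Then $R(P)=V$, so $\cC(P,Q)$ consists of all subsets of $S\setminus(P\cup Q)$. It is contractible if $m\ge1$, and it equals $\{\emptyset\}$ if $m=0$. In both cases \eqref{eq:ind} holds.

Now let $q(P)\ge1$. As $Q\in\cC$, some arc $a\notin Q$ leaves $R(P)$. No arc of $(A\setminus S)\cup P$ leaves $R(P)$, so $a\in S\setminus(P\cup Q)$, and in particular $m\geq1$. The head of $a$ lies in $R(P+a)$, hence $q(P+a)\le q(P)-1$. The members of $\cC(P,Q)$ avoiding $a$ form $\cC(P+a,Q)$, and induction gives
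\[
\eta(\cC(P+a,Q))\ge (m-1)-(q(P)-1)=m-q(P).
\]
If $Q+a\notin\cC$, then $\cC(P,Q)=\cC(P+a,Q)$ and we are done. Otherwise, the link of $a$ in $\cC(P,Q)$ is $\cC(P,Q+a)$, and induction gives $\eta(\cC(P,Q+a))\ge m-1-q(P)$. Now \eqref{eq:ind} follows from~\eqref{eq:link}.
\end{proof}

\begin{thm}\label{thm:hall}
Let $D=(V,A)$ be a digraph and let $N$ be a matroid on $A$ with rank function $r$. Suppose that
\[
\comp(D-S)\le r(S)+1\qquad\text{for every }S\subseteq A.
\]
Then for every $s\in V$ there is an $s$-arborescence that is independent in $N$.
\end{thm}

\begin{proof}
The condition for $S=\emptyset$ says that $D$ is strongly connected. By Lemma~\ref{lem:eta} and~\eqref{eq:dual}, every $S\subseteq A$ satisfies
\[
\eta(\cC[S])\ge|S|-r(S)=r^*(A)-r^*(A\setminus S).
\]
By Theorem~\ref{thm:ab}, some basis $X$ of $N^*$ belongs to $\cC$. Then $A\setminus X$ is a basis of $N$ that contains an $s$-arborescence.
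\end{proof}

\subsection{Violation one}\label{sec:one}

We return to \textsc{MDBST}. Call a spanning tree \emph{$s$-independent} if, when it is rooted at $s$, the edges joining each vertex $v$ to its children form an independent set of $M_v$. Such a tree has violation zero at $s$ and at most one elsewhere.

\begin{thm}\label{thm:main}
If \eqref{eq:lp} is feasible, then $G$ has an $s$-independent spanning tree for every $s\in V$. More generally, the conclusion holds whenever
\begin{equation}\label{eq:win}
\comp\Bigl(G-\bigcup_{v\in V}X_v\Bigr)\le 1+\sum_{v\in V}r_v(X_v)\qquad\text{for every choice of sets }X_v\subseteq\delta(v).
\end{equation}
\end{thm}

\begin{proof}
We first show that a feasible solution $x$ of \eqref{eq:lp} implies \eqref{eq:win}. Let $X=\bigcup_v X_v$. Since $x\in B(G)$, we have $x(E)=|V|-1$ and $x(E\setminus X)\le|V|-\comp(G-X)$. Therefore
\[
\comp(G-X)-1\le x(X)\le\sum_{v\in V}x(X_v)\le\sum_{v\in V}r_v(X_v).
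\]

Now assume \eqref{eq:win}. Let $D=(V,A)$ be obtained by replacing each edge of $G$ with two opposite arcs. The arcs leaving $v$ correspond bijectively to $\delta(v)$, so they carry a copy of $M_v$. Let $N$ be the direct sum of these copies, with rank function $r$.

Take $S\subseteq A$. Let $X_v\subseteq\delta(v)$ correspond to the arcs of $S$ leaving $v$, and let $X=\bigcup_vX_v$. Both arcs of an edge outside $X$ survive in $D-S$, so every component of $G-X$ lies within one strong component of $D-S$. Hence
\[
\comp(D-S)\le\comp(G-X)\le1+\sum_{v\in V}r_v(X_v)=1+r(S).
\]
Theorem~\ref{thm:hall} gives an $s$-arborescence that is independent in $N$. Its underlying tree is $s$-independent.
\end{proof}

Although its proof is not constructive, Theorem~\ref{thm:main} has an algorithmic consequence, which is optimal by Theorem~\ref{thm:hard} unless P$=$NP.

\begin{cor}\label{cor:estimate}
Given an instance of \textsc{MDBST}, one can compute in polynomial time an integer $j$ such that the minimum violation of a spanning tree is $j$ or $j+1$.
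\end{cor}

\begin{proof}
Using the ellipsoid method, find the least $j\in\{0,\dots,|V|\}$ for which \eqref{eq:lp} is feasible with the matroids $M_v^{+j}$. No spanning tree has violation less than $j$, since its incidence vector would be feasible for a smaller value. Theorem~\ref{thm:main}, applied to the matroids $M_v^{+j}$, gives a tree of violation at most $j+1$ in the original instance.
\end{proof}

\subsection{Violation two at optimal cost}\label{sec:two}

Like the algorithms of Goemans~\cite{goemans} and Zenklusen~\cite{zenklusen}, ours modifies the relaxation until it becomes a matroid intersection problem. Those algorithms remove each edge from the constraint at one of its ends. We instead keep the edge in both constraints and change how its roles are tied together.

For an edge $e=uv$, let $y_{e,u}$ and $y_{e,v}$ measure the room reserved for $e$ at its two ends. Initially $y_{e,u}=y_{e,v}=x_e$. To \emph{split} $e$ means to replace these two equations by
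\begin{equation}\label{eq:split}
x_e+(1-y_{e,u})+(1-y_{e,v})=1.
\end{equation}
This still forces $y_{e,u},y_{e,v}\ge x_e$, but it is a constraint of partition type. Splitting requires $1-x_e$ units of additional room, which the two ends may share in any proportion. We show that two units per vertex pay for all edges.

Fix $s\in V$. For $W\subseteq V$ with $s\in W$, and for $E'\subseteq E$, let $N_v$ be the restriction to $E'\cap\delta(v)$ of $M_v$ if $v\in W$, and of $M_v^{+2}$ if $v\notin W$. Write $G'=(V,E')$ and $y_v=(y_{e,v})_{e\in E'\cap\delta(v)}$. The program $\LP(W,E')$ minimizes $w^\top x$ subject to
\begin{align*}
&x\in B(G'),\qquad y_v\in P(N_v)&&\text{for }v\in V,\\
&y_{e,u}=y_{e,v}=x_e&&\text{for }e=uv\in E'[W],\\
&y_{e,u}+y_{e,v}=1+x_e&&\text{for }e=uv\in E'\setminus E'[W].
\end{align*}
Thus the split edges are those in $E'\setminus E'[W]$, and $\LP(V,E)$ is equivalent to \eqref{eq:lp}. The procedure is given as Algorithm~\ref{alg}.

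\begin{algorithm}[h]
\caption{Rounding with violation two.}\label{alg}
\DontPrintSemicolon
\KwIn{An instance of \textsc{MDBST} with costs $w$ for which \eqref{eq:lp} is feasible, and $s\in V$.}
\KwOut{A spanning tree $T$.}
$W\gets V$ and $E'\gets E$.\;
\While{$W\ne\{s\}$}{
Compute an optimal vertex $(x,y)$ of $\LP(W,E')$.\label{st:lp}\;
Delete from $E'$ the edges $e\in E'[W]$ with $x_e=0$.\label{st:del}\;
Find a nonempty set $U\subseteq W-s$ as in Claim~\ref{cl:pay}, and set $W\gets W\setminus U$.\label{st:u}\;
}
Compute $T$ by weighted matroid intersection as in Claim~\ref{cl:end}.\;
\Return{$T$}\;
\end{algorithm}

For the analysis, we use the following form of the standard uncrossing argument. A number is \emph{fractional} if it lies strictly between $0$ and $1$.

\begin{lem}\label{lem:blocks}
Let $p$ be a point of the polytope $P(M)$ or $B(M)$, and let $Z$ be the set of its fractional coordinates. There are pairwise disjoint nonempty subsets of $Z$, called the \emph{blocks} of $p$, with the following properties.
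\begin{enumerate}
\item[(a)] Every block $K$ satisfies $p(K)\ge1$ and $|K|-p(K)\ge1$.
\item[(b)] Choosing at most one element from each block gives an independent set.
\item[(c)] If a vector $d$ is supported on $Z$ and $d(K)=0$ for every block $K$, then $p\pm\varepsilon d$ lies in the same polytope for all small $\varepsilon>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Call $X$ \emph{tight} if $p(X)=r(X)$. By submodularity, tight sets are closed under union and intersection. Take a maximal chain $\emptyset=C_0\subsetneq\dots\subsetneq C_t$ of tight sets, and let the blocks be the nonempty sets of the form $Z\cap(C_i\setminus C_{i-1})$.

For a block $K$, the numbers $p(K)$ and $|K|-p(K)$ are positive integers, which gives (a). If $e\in Z\cap(C_i\setminus C_{i-1})$, then $r(C_{i-1}+e)\ge p(C_{i-1})+p_e>r(C_{i-1})$. Thus $e$ is not spanned by $C_{i-1}$, which gives (b).

Let $X$ be tight. The sets $C_t\cup X$ and $C_{i-1}\cup(X\cap C_i)$ are tight, so the maximality of the chain shows that $X$ is a union of sets $C_i\setminus C_{i-1}$. Hence $d(X)=0$ for any $d$ as in (c). Also, $d$ vanishes wherever $p$ does. So $d$ preserves every constraint that $p$ satisfies with equality, and (c) follows.
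\end{proof}

\begin{thm}\label{thm:alg}
If \eqref{eq:lp} is feasible, then Algorithm~\ref{alg} finds in polynomial time a spanning tree whose cost is at most the optimum of \eqref{eq:lp} and whose violation is at most two. The violation at $s$ is zero.
\end{thm}

\begin{proof}
We maintain the invariant that $\LP(W,E')$ is feasible and that its optimum is at most that of \eqref{eq:lp}. This holds at the start.

\medskip\noindent\textit{Sparsity.}
Consider one iteration. Let $H=E'[W]$ after Step~\ref{st:del}, and put $z_e=1-x_e$. The next claim is a fractional token count in the style of~\cite{bkn}. The idea of bounding the number of tight constraints at a vertex by its fractional degree is from~\cite{zenklusen}. The point here is that the split edges cancel out of the count exactly.

\begin{cl}\label{cl:sparse}
$z(H)\le2(|W|-1)$.
\end{cl}

\begin{proof}
Let $F$ be the set of edges $e\in H$ with $x_e$ fractional. The other edges of $H$ have value $1$, so $z(H)=|F|-x(F)$. Let $\Phi$ be the set of fractional variables, of either kind, that belong to split edges. Let $\sigma$ be the number of split edges having a variable in $\Phi$. Finally, let $\beta_0$ be the number of blocks of $x\in B(G')$, and let $\beta_1$ be the total number of blocks of the points $y_v\in P(N_v)$.

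Consider perturbations of the fractional variables of $(x,y)$. We use one unknown for each $e\in F$, shared by its three equal variables, and one unknown for each member of $\Phi$. We require that the sum over each block stays the same, and that \eqref{eq:split} is preserved. These are $\beta_0+\beta_1+\sigma$ homogeneous linear equations. By Lemma~\ref{lem:blocks}(c), a nonzero solution would be a feasible direction with both signs. As $(x,y)$ is a vertex, we get
\begin{equation}\label{eq:count}
|F|+|\Phi|\le\beta_0+\beta_1+\sigma.
\end{equation}

Give a variable $x_e\in\Phi$ the weight $1-x_e$, and a variable $y_{e,v}\in\Phi$ the weight $y_{e,v}$. In both cases, the weight is one minus the corresponding term of \eqref{eq:split}. Suppose that a split edge has $j\ge1$ fractional variables. The three terms of \eqref{eq:split} are nonnegative, so none of them equals $1$, and the $j$ fractional ones sum to $1$. Their weights therefore sum to $j-1$. Hence the total weight of $\Phi$ is $|\Phi|-\sigma$.

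By Lemma~\ref{lem:blocks}(b), picking one edge of $F$ from each block of $x$ that meets $F$ gives a forest on $W$. Thus at most $|W|-1$ blocks of $x$ meet $F$. Every other block of $x$ consists of variables in $\Phi$ and has weight at least $1$ by Lemma~\ref{lem:blocks}(a). By the same property, $\beta_1$ is at most the sum of all fractional $y$-variables, to which the edges of $F$ contribute $2x(F)$. Altogether,
\[
\beta_0+\beta_1\le|W|-1+2x(F)+|\Phi|-\sigma.
\]
With \eqref{eq:count}, this gives $|F|\le|W|-1+2x(F)$. Since $x(F)\le|W|-1$, we conclude that
\[
z(H)=|F|-x(F)\le|W|-1+x(F)\le2(|W|-1).\qedhere
\]
\end{proof}

\noindent\textit{Progress.}
For $U\subseteq W$, let $H(U)$ be the set of edges of $H$ with at least one end in $U$.

\begin{cl}\label{cl:pay}
One can find in polynomial time a nonempty set $U\subseteq W-s$ and numbers $a_{e,v}\ge0$, for $v\in U$ and $e\in H\cap\delta(v)$, such that
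\[
\sum_{v}a_{e,v}=z_e\quad\text{for every }e\in H(U),\qquad\sum_{e}a_{e,v}\le2\quad\text{for every }v\in U.
\]
\end{cl}

\begin{proof}
We maintain a nonempty set $U$ with $z(H(U))\le2|U|$. By Claim~\ref{cl:sparse}, we may start with $U=W-s$. Finding the numbers $a_{e,v}$ is a transportation problem. A maximum flow computation either solves it or returns a set $Y\subseteq U$ that cannot absorb the edges whose ends in $U$ all lie in $Y$, that is,
\[
z\bigl(H(U)\setminus H(U\setminus Y)\bigr)>2|Y|.
\]
In the latter case $\emptyset\ne Y\ne U$ and $z(H(U\setminus Y))<2|U\setminus Y|$. We replace $U$ by $U\setminus Y$ and repeat. This happens fewer than $|W|$ times.
\end{proof}

Step~\ref{st:u} splits exactly the edges of $H(U)$. To verify the invariant, keep $x$ and add $a_{e,v}$ to $y_{e,v}$ wherever $a_{e,v}$ is defined. Each $e=uv\in H(U)$ now satisfies
\[
y_{e,u}+y_{e,v}=2x_e+z_e=1+x_e,
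\]
and both of its $y$-variables are at most $x_e+z_e=1$. A vertex $v\in U$ belonged to $W$ until now, so its new vector satisfies $y_v(X)\le\min\{|X|,r_v(X)+2\}$ for all $X\subseteq E'\cap\delta(v)$. This is the constraint of $M_v^{+2}$. The vectors $y_v$ with $v\notin U$ are unchanged, and the edges deleted in Step~\ref{st:del} had all their variables equal to zero. We have thus obtained a feasible solution of the new program with the same cost.

\medskip\noindent\textit{Cost and violation.}
When the loop ends, $W=\{s\}$, so every edge of $E'$ is split. Let $(x,y)$ be an optimal solution of $\LP(\{s\},E')$.

\begin{cl}\label{cl:end}
One can find in polynomial time a spanning tree $T\subseteq E'$ with $w(T)\le w^\top x$ such that $T\cap\delta(v)$ is independent in $N_v$ for every $v\in V$.
\end{cl}

\begin{proof}
Take three copies $e_0,e_u,e_v$ of each edge $e=uv\in E'$. Give $e_0$ the cost $w_e$ and the other two copies cost zero. Let $M_1$ be the direct sum of the graphic matroid of $G'$ on the copies $e_0$ and, for each $v\in V$, of $N_v^*$ on the copies $e_v$. Let $M_2$ be the partition matroid that allows at most one copy of each edge.

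For each $v$, choose $y'_v\in B(N_v)$ with $y'_v\ge y_v$. Then $\mathbf{1}-y'_v\in B(N_v^*)$. The vector with value $x_e$ on $e_0$ and value $1-y'_{e,v}$ on $e_v$ therefore lies in $B(M_1)$, and it lies in $P(M_2)$ by \eqref{eq:split}. Theorem~\ref{thm:edmonds} yields a basis of $M_1$ of cost at most $w^\top x$ that is independent in $M_2$. This basis consists of a spanning tree $T$ and a basis $R_v$ of each $N_v^*$, where $T\cap R_v=\emptyset$. Hence $T\cap\delta(v)$ is contained in $(E'\cap\delta(v))\setminus R_v$, which is a basis of $N_v$.
\end{proof}

By the invariant, $w(T)$ is at most the optimum of \eqref{eq:lp}. The matroid $N_s$ is a restriction of $M_s$, and $N_v$ is a restriction of $M_v^{+2}$ for $v\ne s$. This gives the bounds on the violation.

\medskip\noindent\textit{Time complexity.}
The set $W$ shrinks in every iteration, so there are fewer than $|V|$ iterations. The constraints of $\LP(W,E')$ have small integer coefficients and can be separated in polynomial time. Thus the ellipsoid method finds an optimal vertex in Step~\ref{st:lp} in polynomial time~\cite{gls}. The remaining steps are polynomial by Claims~\ref{cl:pay} and~\ref{cl:end}.
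\end{proof}

\subsection{Edge-colored graphs}\label{sec:color}

In an edge-colored graph, the violation of a forest at $v$ is its degree at $v$ minus the number of colors it uses there. Violation one therefore means that each vertex sees at most one pair of equally colored edges.

\begin{cor}
Let $G$ be an edge-colored multigraph, and suppose that some $x\in B(G)$ gives total value at most $1$ to the edges of each color at each vertex. Then $G$ has a spanning tree, with any prescribed root, in which the edges from each vertex to its children have distinct colors. In particular, this holds if for some $k\geq 1$ the graph has $k$ edge-disjoint spanning trees and no color appears more than $k$ times at a vertex.
\end{cor}

\begin{proof}
The vector $x$ is feasible for \eqref{eq:lp}, so Theorem~\ref{thm:main} applies. For the last statement, let $x$ be the average of the $k$ trees.
\end{proof}

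The algorithm also gives a bicriteria result for the weighted forest problem raised in~\cite{bbcs}.

\begin{cor}
In an edge-colored multigraph with edge weights, one can find in polynomial time a forest that is at least as heavy as every properly colored forest, and in which each vertex of degree $d$ sees at least $d-2$ colors.
\end{cor}

\begin{proof}
Join a new vertex to every old vertex by an edge of weight zero that has a color of its own. Every properly colored forest then extends to a properly colored spanning tree of the same weight. Apply Theorem~\ref{thm:alg} with the negated weights as costs, and delete the new vertex from the resulting tree.
\end{proof}

\section{Conclusions}

We showed that the additive violation needed to round the natural relaxation of unweighted \textsc{MDBST} is exactly one, and that violation two can be reached in polynomial time at optimal cost. These results do not yet give the full matroidal analogue of the theorem of Singh and Lau. Two questions remain.

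\begin{enumerate}
\item Can a tree of violation one be found in polynomial time when \eqref{eq:lp} is feasible? It would suffice to have an algorithm for Theorem~\ref{thm:hall} that returns either the arborescence or a set violating the condition.
\item Is there always a tree of violation one whose cost is at most the optimum of \eqref{eq:lp}?
\end{enumerate}

\end{document}
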